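\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\title{Automorphic Lie Algebras and Subalgebras of\\ Affine Kac-Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mf{g}}
\newcommand{\s}{\mf{s}}
\newcommand{\A}{\mf{A}}
\newcommand{\mero}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Loop}{\mathcal{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\roots}{\Phi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Nm}{Nm}

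\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Automorphic Lie Algebras are obtained by imposing a finite symmetry on matrices that depend on a spectral parameter. We prove that such a symmetry is always present. Every finitely generated Lie algebra of meromorphic matrices on a compact Riemann surface is, modulo its solvable radical, a subalgebra of finite codimension in a direct sum of Automorphic Lie Algebras and finite dimensional simple Lie algebras. This leads to a characterisation of Automorphic Lie Algebras, up to finite codimension, which mentions neither a group nor a curve.

We apply these results to classify the maximal subalgebras of all affine Kac-Moody algebras, with no assumption of homogeneity. Besides the derived algebra and three families that can be made graded, there is a family of two-dimensional maximal subalgebras, given by irregular connections on $\C^\times$. We also show that every maximal $\Z$-filtration of a simple Lie algebra is a Cartan filtration, the exceptional types included.

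\vspace{5mm}
\noindent 17B65 Infinite-dimensional Lie (super)algebras;\\
17B67 Kac-Moody (super)algebras;\\
17B80 Applications of Lie algebras to integrable systems
\end{abstract}

\section{Introduction: reductions and their Lie algebras}\label{sec:intro}

Which Lie algebras can be generated by matrices that depend algebraically on a spectral parameter? The question comes from the reduction problem for integrable systems \cite{Mi}. A Lax pair is reduced by confining its matrices to a Lie subalgebra, and the general method for producing such subalgebras is to take the invariants of a finite \emph{reduction group}. This gives the Automorphic Lie Algebras, or ALiAs, of Lombardo and Mikhailov \cite{LM}. Many have been computed \cite{KLS17,Kn}, and Knibbeler, Lombardo and Sanders \cite{KLS} have described their structure constants by cocycles on root systems. These works start from the group. Here we start from an arbitrary Lie algebra and find the group.

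Throughout, $\g$ is a complex simple Lie algebra of dimension $n$, and $\kappa$ denotes a Killing form. Let $X$ be a compact Riemann surface with field of meromorphic functions $\mero(X)$. Let $G$ be a finite group of automorphisms of $X$ and $\rho:G\to\Aut(\g)$ a homomorphism. If $\Gamma\subset X$ is finite, nonempty and $G$-stable, and $\mero(X)_\Gamma$ is the ring of functions with no poles outside $\Gamma$, then
\[
\A=\big(\g\otimes\mero(X)_\Gamma\big)^G
\]
is an \emph{ALiA based on $\g$}. The genus of $X$ is arbitrary and $\rho$ may involve outer automorphisms. We call a Lie algebra \emph{virtually automorphic} if it is isomorphic to a subalgebra of finite codimension in an ALiA.

\begin{Example}\label{ex:first}
Let $e,h,f$ be the standard basis of $\mf{sl}_2(\C)$. The matrices $e+f$ and $\lambda e+\lambda^{-1}f$ generate the Onsager algebra, which is the ALiA of the involution $\lambda\mapsto\lambda^{-1}$, $e\leftrightarrow f$. The involution can be recovered from the generators: the trace of their product is $\lambda+\lambda^{-1}$, which generates the field of invariant functions.

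Now let $\varphi(\lambda)$ be a general polynomial of degree $k\ge3$. The matrices $e$ and $\varphi f$ generate
\[
L=\C[\varphi]\,e\oplus\varphi\,\C[\varphi]\,h\oplus\varphi\,\C[\varphi]\,f .
\]
No nontrivial M\"obius transformation preserves $\varphi$. A reduction group nevertheless appears on the Galois closure $X$ of the covering $\lambda\mapsto\varphi(\lambda)$. It is the symmetric group $S_k$, its ALiA is $\mf{sl}_2(\C[\varphi])$, and $L$ is cut out of this ALiA by two linear conditions.
\end{Example}

Our first result says that this is what happens in general.

\begin{Theorem}\label{thm:reduction}
Let $C$ be a compact Riemann surface and let $L$ be a finitely generated complex Lie algebra of matrices with entries in $\mero(C)$.
\begin{enumerate}
\item $L$ has a largest solvable ideal. The quotient by this ideal is isomorphic to a subalgebra of finite codimension in a finite direct sum of ALiAs and finite dimensional simple Lie algebras.
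\item Suppose that $L$ is an infinite dimensional subalgebra of $\g\otimes\mero(C)$ which spans it over $\mero(C)$. Then there are a finite branched covering $X\to C$, an ALiA $\A$ on $X$ and a meromorphic gauge transformation $\gamma:X\to\Aut(\g)$ such that $\gamma(L)$ is a subalgebra of finite codimension in $\A$.
\end{enumerate}
\end{Theorem}

At the level of Lie algebras, then, an irreducible reduction consists of a reduction group and finitely many linear conditions. The resulting class of algebras has an intrinsic description. Recall that an infinite dimensional Lie algebra is \emph{just infinite} if all its nonzero ideals have finite codimension.

\begin{Theorem}\label{thm:intrinsic}
For a finitely generated complex Lie algebra $L$ of infinite dimension, the following are equivalent.
\begin{enumerate}
\item $L$ is isomorphic to a subalgebra of finite codimension in an ALiA based on $\g$.
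\item $L$ is just infinite and has infinitely many ideals with quotient $\g$.
\item $L$ has Gelfand-Kirillov dimension less than $2$, and for some field $\Omega\supset\C$ it embeds in $\g\otimes\Omega$ as a subalgebra spanning $\g\otimes\Omega$ over $\Omega$.
\end{enumerate}
Moreover, every finitely generated Lie algebra with infinitely many ideals with quotient $\g$ has a quotient that satisfies these conditions.
\end{Theorem}

The same methods solve the affine version of Dynkin's problem \cite{Dy} of finding all maximal subalgebras. For an automorphism $\tau$ of $\g$ of finite order, let $\g_r$ be the eigenspace with eigenvalue $e^{2\pi ir}$ and put
\[
\Loop(\g,\tau)=\bigoplus_{r\in\Q}\g_r\,t^r,\qquad d=t\frac{d}{dt}.
\]
This is the ALiA of a cyclic group of rotations, with poles at $0$ and $\infty$. We define $\Loop(\mf{k},\tau)$ in the same way for a $\tau$-stable subalgebra $\mf{k}$. An affine Kac-Moody algebra $\hat\g$ has a one-dimensional centre $\C c$, and $\hat\g/\C c\cong\Loop(\g,\tau)\oplus\C d$ for a suitable $\g$ and every $\tau$ whose image in the outer automorphism group has the appropriate order \cite[Chapter 8]{Kac}. We call any such isomorphism a \emph{realisation}.

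\begin{Theorem}\label{thm:KM}
The maximal subalgebras of an affine Kac-Moody algebra $\hat\g$ contain $c$. Modulo $c$ they are exactly the following:
\begin{enumerate}
\item the derived algebra $\Loop(\g,\tau)$;
\item the conjugates of the standard maximal parabolic subalgebras and of their opposites;
\item $\Loop(\mf{k},\tau)\oplus\C d$ in some realisation, where $\mf{k}\neq0$ is maximal among the proper $\tau$-stable subalgebras of $\g$;
\item $\{f(t^p)\mid f\in\Loop(\g,\tau)\}\oplus\C d$ in some realisation by $\Loop(\g,\tau^p)$, where $p$ is prime;
\item the lines $\C\nabla$, where $\nabla=d+\ad x$ with $x\in\Loop(\g,\tau)$, and the connection $\nabla$ on $\C^\times$ is irreducible, is irregular at both $0$ and $\infty$, and does not descend along $t\mapsto t^p$ for any prime $p$.
\end{enumerate}
Type 5 occurs for every $\hat\g$.
\end{Theorem}

Thus every affine Kac-Moody algebra has two-dimensional abelian maximal subalgebras, and all its other maximal subalgebras are graded in a suitable realisation. The corresponding results for ALiAs, and in particular for loop algebras without $d$, are Theorems \ref{thm:weak} and \ref{thm:max}.

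To our knowledge, maximal subalgebras of affine algebras have so far been classified only under additional hypotheses. Barnea, Shalev and Zelmanov \cite{BSZ} studied graded subalgebras, and graded versions of types 2--4 appear in their work. They were led to maximal filtrations of $\g$, which Barnea and Passman \cite{BP1,BP2} classified for the classical types and Passman \cite{Pa} for $G_2$. Subalgebras that are sums of root spaces are treated in \cite{FRT,RV}, and bounded subalgebras in \cite{St,KW,AMS}. The closest precedents for Theorem \ref{thm:reduction} that we know are Abedin's construction \cite{Ab}, after Ostapenko, of a curve from a subalgebra of $\g((z))$ that is complementary to $\g[[z]]$ up to finite dimension, and the theorem of Buzaglo and Ingalls \cite{BI} on Lie algebras of vector fields on curves.

Two of our tools come from elsewhere. The first is the trace ring, used for linear groups by Vinberg \cite{Vi} and Pink \cite{Pi}, together with Razmyslov's method of absorbing traces in an alternating polynomial \cite{Ra}. The second is the description of parahoric group schemes by Galois coverings \cite{BS,DH,PR}. We prove the version that we need, in which the group acts on $\g$ by constant automorphisms.

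Section \ref{sec:trace} attaches a curve to a Lie algebra of matrices, and Section \ref{sec:orders} attaches a reduction group to an order on that curve. Theorems \ref{thm:reduction} and \ref{thm:intrinsic} follow in Section \ref{sec:reduction}. Section \ref{sec:max} treats maximal subalgebras of ALiAs. Section \ref{sec:KM} contains the proof of Theorem \ref{thm:KM} and the application to filtrations. We end with some open questions.

\section{The trace ring}\label{sec:trace}

Let $\Omega\supset\C$ be a field. A \emph{form} of $\g$ over $\Omega$ is a Lie algebra $\s$ over $\Omega$ that becomes isomorphic to $\g\otimes\overline\Omega$ over the algebraic closure. Unless another ring is named, subalgebras, dimensions and codimensions are over $\C$.

\begin{Definition}
A subalgebra $L\subset\s$ is \emph{dense} if $\Omega L=\s$. Its \emph{trace ring} $R_L\subset\Omega$ is the unital $\C$-algebra generated by all $\tr(\ad x_1\cdots\ad x_k)$ with $x_i\in L$. Its \emph{trace field} $F_L$ is the field of fractions of $R_L$. If $R$ is a Dedekind domain with field of fractions $\Omega$, an \emph{$R$-order} is a dense $R$-subalgebra of $\s$ that is finitely generated as an $R$-module.
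\end{Definition}

\begin{Lemma}\label{lem:trace}
Let $L\subset\s$ be dense, and let $E\subset\End_\Omega(\s)$ be the unital associative $\C$-algebra generated by $\ad L$.
\begin{enumerate}
\item $F_LL$ is a form of $\g$ over $F_L$, and $R_LL$ embeds in the $R_L$-module $R_L^n$.
\item If $L$ is finitely generated, then so is $R_L$.
\item $E$ contains a nonzero subspace $J$ that is an $R_L$-module and spans $\End_\Omega(\s)$ over $\Omega$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose an $\Omega$-basis $x_1,\dots,x_n$ of $\s$ inside $L$. The map $x\mapsto(\kappa(x,x_i))_i$ is an $\Omega$-linear isomorphism $\s\to\Omega^n$ which sends $L$ into $R_L^n$. This proves statement 1. Statement 2 holds because the traces of words in finitely many matrices generate a finitely generated algebra \cite{Pr}.

For statement 3, Burnside's theorem gives $\Omega E=\End_\Omega(\s)$. Put $l=n^2$ and consider the Capelli polynomial
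\[
\mathsf{c}(a_1,\dots,a_l;b_0,\dots,b_l)=\sum_{\pi\in S_l}\operatorname{sgn}(\pi)\,b_0a_{\pi1}b_1a_{\pi2}\cdots a_{\pi l}b_l .
\]
Let $J$ be the $\C$-span of its values on $E$. It is a two-sided ideal of $E$. Take for the $a_i$ the $l$ matrix units $e_{p_iq_i}$, and take $b_0=e_{1p_1}$, $b_i=e_{q_ip_{i+1}}$, $b_l=e_{q_l1}$. Only one term survives, and the value is $e_{11}$. By multilinearity $J\ne0$, so $\Omega J=\End_\Omega(\s)$.

As a function of the $a_i$, the polynomial $\mathsf{c}$ is alternating of top degree on $\End_\Omega(\s)$. Left multiplication by $w$ on this space has trace $n\tr w$. Hence
\begin{equation}\label{eq:capelli}
n\,\tr(w)\,\mathsf{c}(a_1,\dots,a_l;b)=\sum_{i=1}^l\mathsf{c}(a_1,\dots,wa_i,\dots,a_l;b).
\end{equation}
Taking $w\in E$ shows that $J$ is an $R_L$-module.
\end{proof}

\begin{Proposition}\label{prop:conductor}
Let $L$ be dense and suppose that $R_L$ is finitely generated. If $F_L=\C$, then $L\cong\g$. If $F_L$ has transcendence degree $1$ and $\tilde R$ is the normalisation of $R_L$, then $\Lambda=\tilde RL$ is an $\tilde R$-order in $F_LL$, and every nonzero ideal of $L$ contains $a\Lambda$ for some nonzero $a\in R_L$. In particular, $L$ has finite codimension in $\Lambda$ and is just infinite.
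\end{Proposition}
\begin{proof}
The first claim is statement 1 of Lemma \ref{lem:trace}. The same statement and the finiteness of $\tilde R$ over $R_L$ show that $\Lambda$ is a finitely generated $R_L$-module of rank $n$. Let $x\neq0$ lie in an ideal $I$ of $L$. Then $Jx\subset I$ is an $R_L$-submodule of $\Lambda$. It spans $\s$ over $\Omega$, so it has rank $n$. Therefore $\Lambda/Jx$ is annihilated by some nonzero $a\in R_L$. Finally $\Lambda/a\Lambda$ is finite dimensional, since $\tilde R$ is the ring of an affine curve.
\end{proof}

\begin{Proposition}\label{prop:growth}
If $L$ is dense and finitely generated, its Gelfand-Kirillov dimension is the transcendence degree of $F_L$.
\end{Proposition}
\begin{proof}
Let $V_k$ be the span of the brackets of length at most $k$ in generators $x_i$ of $L$. Choose finitely many generators $u_j$ of the $R_L$-module $R_LL$, including the $x_i$. Let $U\subset R_L$ be spanned by $1$ and by coefficients expressing the $[x_i,u_j]$ in terms of the $u_j$. Then $V_k\subset\sum_jU^ku_j$, so $L$ grows no faster than $R_L$.

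Conversely, let $U'$ be spanned by $1$ and finitely many generators $\tr(w_i)$ of $R_L$, with $w_i\in E$. Fix a nonzero element $z=\mathsf{c}(a;b)x$ with arguments in $E$ and $x\in L$. By \eqref{eq:capelli} there are constants $k_0,k_1$ with $(U')^kz\subset V_{k_0+kk_1}$ for all $k$. So $L$ grows at least as fast as $R_L$.
\end{proof}

From now on $Y$ is a smooth irreducible affine curve, $R=\cO(Y)$ and $K=\C(Y)$. The places of $K$ outside $Y$ are the \emph{punctures}. For a place $y$ we write $\cO_y\subset K_y$ for the completions, and $\s_y=\s\otimes_KK_y$ for a form $\s$ over $K$. A dense subalgebra $L\subset\s$ is \emph{bounded at $y$} if $R_L\subset\cO_y$. By Lemma \ref{lem:trace} this holds if and only if $\cO_yL$ is an order in $\s_y$.

\begin{Lemma}\label{lem:finite}
Let $\Lambda$ be an $R$-order and $L\subset\Lambda$ a dense subalgebra. Then $R_L$ and $L$ are finitely generated, and the following are equivalent.
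\begin{enumerate}
\item $L$ has finite codimension in $\Lambda$.
\item $L$ contains a nonzero $R$-submodule.
\item $F_L=K$ and $L$ is unbounded at every puncture.
\item $L\supset\mf{a}\Lambda$ for a nonzero ideal $\mf{a}$ of $R$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $R_L\subset R$. If $R_L=\C$ then $L\cong\g$ is finitely generated. Otherwise let $Z$ be the set of places of $F_L$ at which all elements of $R_L$ are regular. It contains the image of $Y$ and is not complete, so it is an affine curve. Choose finitely many elements of $R_L$ that generate the field $F_L$, such that each place outside $Z$ is a pole of one of them. They generate a ring with normalisation $\cO(Z)$. So $R_L$ is a finite module over this ring, is finitely generated, and has normalisation $\cO(Z)$.

Now choose a finitely generated dense subalgebra $L_0\subset L$ with the same trace ring. By Proposition \ref{prop:conductor} it has finite codimension in $\cO(Z)L_0$, hence in $\cO(Z)L$, hence in $L$. So $L$ is finitely generated.

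Condition 4 implies 1 and 2. If 1 holds and $0\ne x\in L$, then $\kappa(L,x)\subset R_L$ has finite codimension in the nonzero ideal $\kappa(\Lambda,x)$ of $R$. If $L\supset Rx\neq0$, then $R_L\supset R\kappa(x,x')\ne0$ for a suitable $x'\in L$. In both cases $R_L$ has finite codimension in $R$, which gives 3. If 3 holds then $Z=Y$. By Proposition \ref{prop:conductor}, $L$ contains a nonzero multiple of $RL$, and $RL$ contains a nonzero multiple of $\Lambda$. This gives 4.
\end{proof}

\section{Orders and their models}\label{sec:orders}

An ALiA is an order over the curve $Y=(X\setminus\Gamma)/G$, in the form $(\g\otimes\mero(X))^G$. In this section we show that every order is contained in one of this kind.

Let $\s$ be a form of $\g$ over $K$, and let $\bG$ be the simply connected $K$-group with Lie algebra $\s$. By the theorems of Tsen and Steinberg \cite{Ste}, $\bG$ is quasi-split. This means that
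\[
\s=(\g\otimes K')^D,
\]
where $D$ is a group of diagram automorphisms of $\g$ and $K'/K$ is a Galois extension with group $D$. Let $Y'\to Y$ be the corresponding covering. Let $\mf{h}$ be the Cartan subalgebra used to define $D$, with root system $\roots$ and coroot lattice $Q^\vee$. The standard maximal torus of $\bG$ has $K$-points $(Q^\vee\otimes K'^\times)^D$. We write $f_\alpha$, $\alpha\in\roots\cup\{0\}$, for the components of $f$ in the root decomposition.

We shall use \emph{strong approximation}: $\bG(K)$ is dense in the restricted product of the groups $\bG(K_y)$, $y\in Y$. Indeed, the unipotent radicals $\mathbf{U}^\pm$ of two opposite Borel subgroups are affine spaces over $K$. By the Chinese remainder theorem the closure of $\bG(K)$ contains every $\mathbf{U}^\pm(K_y)$, and these generate $\bG(K_y)$ because $\bG$ is quasi-split and simply connected \cite{Ste2}.

\subsection{Parahoric subalgebras}

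Fix a place $y$ of $K$, with $K_y=\C((t))$, and a place $y'$ of $K'$ above it, with stabiliser $D_{y'}$. For $\xi\in Q^\vee\otimes\mathbb{R}$ fixed by $D_{y'}$, put
\begin{equation}\label{eq:parahoric}
P_\xi=\{f\in\s_y\mid\ord_{y'}(f_\alpha)+\alpha(\xi)\ge0\text{ for all }\alpha\in\roots\cup\{0\}\}.
\end{equation}
The $\bG(K_y)$-conjugates of these orders are the \emph{parahoric subalgebras} of $\s_y$. Each $P_\xi$ is also obtained from a rational $\xi$.

We recall the facts that we need from Bruhat-Tits theory \cite{KP}. The points $\xi$ form an apartment of the building of $\bG(K_y)$. Its $\bG(K_y)$-translates are all the apartments, and any two points lie in a common one. The assignment $\xi\mapsto P_\xi$ extends to an assignment $b\mapsto P_b$ on the building. An automorphism of $\s_y$ that is semilinear over a continuous automorphism of $K_y$ acts on the building by an isometry, compatibly with this assignment. Finally, a group of isometries with a bounded orbit has a fixed point.

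A parahoric subalgebra is its own normaliser. To see this, let $u$ normalise $P_\xi$. The subalgebra $\mf{h}^{D_{y'}}\subset P_\xi$ contains a regular element of $\g$, and bracketing with it shows that $u-u_0\in P_\xi$. Then $\ad u_0$ preserves a lattice, so its eigenvalues are integral and $u_0\in P_\xi$.

\begin{Lemma}\label{lem:local}
Every $\cO_y$-order $\Lambda\subset\s_y$ is contained in a parahoric subalgebra $P$. One can choose $P$ to be stable under every derivation $\nabla$ of $\Lambda$ that satisfies $\nabla(af)=t\frac{da}{dt}f+a\nabla f$ for $a\in\cO_y$.
\end{Lemma}
\begin{proof}
Let $H$ be the group of automorphisms of $\Lambda$ that are semilinear over some rescaling of $t$. For large $k$, the set of points $b$ with $t^k\Lambda\subset P_b\subset t^{-k}\Lambda$ is nonempty and $H$-stable. It is bounded, as one sees by comparing \eqref{eq:parahoric} for two of its points in a common apartment. So $H$ fixes a point $b$.

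Let $\partial$ be either $\nabla$ or $\ad u$ with $u\in\Lambda$. It acts on each of the finite dimensional spaces $\Lambda/t^j\Lambda$, so $\exp(z\partial)$ is defined for $z\in\C$ and lies in $H$. It therefore preserves the subspace $P_b/t^k\Lambda$ of $t^{-k}\Lambda/t^k\Lambda$. Differentiating at $z=0$ gives $\partial P_b\subset P_b$. Since $P_b$ is its own normaliser, $\Lambda\subset P_b$.
\end{proof}

In particular, the maximal orders in $\s_y$ are the maximal parahoric subalgebras.

\subsection{From orders to reduction groups}

Let $\xi=\sum\xi_{y'}\,y'$ be a $D$-invariant divisor on $Y'$ with coefficients in $Q^\vee\otimes\Q$. The inequalities \eqref{eq:parahoric}, imposed with $\xi_{y'}$ at every $y'\in Y'$, define an $R$-order $P(\xi)\subset\s$. An element $\theta\in Q^\vee\otimes K'^\times$ has a divisor $\dv\theta\in Q^\vee\otimes\Div(Y')$.

\begin{Lemma}\label{lem:kummer}
Suppose that $m\xi=\dv\theta$ for an integer $m>0$ and some $\theta\in(Q^\vee\otimes K'^\times)^D$. Then $P(\xi)$ is $R$-linearly isomorphic to an ALiA with quotient curve $Y$. The field $\mero(X)$ can be chosen to contain any given finite extension of $K$.
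\end{Lemma}
\begin{proof}
Choose $\eta\in Q^\vee\otimes\overline K^\times$ with $\eta^m=\theta$. Let $\mero(X)$ be a finite Galois extension of $K$ that contains $K'$, the coordinates of $\eta$ and the given extension. Let $G$ be its Galois group, and let $\Gamma$ be the set of points of $X$ above the punctures. Write $\bar\sigma$ for the image of $\sigma\in G$ in $D$. Then $\s$ is the fixed algebra of the action $\bar\sigma\otimes\sigma$ on $\g\otimes\mero(X)$.

The element $c_\sigma=\eta\cdot\big((\bar\sigma\otimes\sigma)\eta\big)^{-1}$ of the torus satisfies $c_\sigma^m=1$, because $\theta$ is invariant. It is therefore constant, and
\[
\Ad\eta\circ(\bar\sigma\otimes\sigma)\circ\Ad\eta^{-1}=\rho(\sigma)\otimes\sigma,\qquad\rho(\sigma)=\Ad(c_\sigma)\,\bar\sigma\in\Aut(\g).
\]
So $\rho$ is a homomorphism, and $\Ad\eta$ maps $\s$ onto the invariants of $\rho(\sigma)\otimes\sigma$. At a point of $X$ above $y'\in Y'$, with ramification index $j$, the component $\alpha(\eta)f_\alpha$ of $\Ad(\eta)f$ has order $j(\alpha(\xi_{y'})+\ord_{y'}f_\alpha)$. Hence $f\in P(\xi)$ if and only if $\Ad(\eta)f$ has no poles outside $\Gamma$.
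\end{proof}

\begin{Proposition}\label{prop:hull}
Every $R$-order $\Lambda\subset\s$ is mapped by an element of $\bG(K)$ into an order $P(\xi)$ that satisfies the hypothesis of Lemma \ref{lem:kummer}.
\end{Proposition}
\begin{proof}
The completions of $\Lambda$ and $P(0)$ agree at all but finitely many $y\in Y$. By Lemma \ref{lem:local} there are a divisor $\xi$ and elements $\gamma_y\in\bG(K_y)$, almost all trivial, such that
\begin{equation}\label{eq:local inclusion}
\Ad(\gamma_y)\Lambda_y\subset P(\xi)_y\quad\text{for all }y\in Y.
\end{equation}
Let $\Nm$ denote the sum, or product, over all translates by $D$. We may replace $\xi$ by $\xi-\Nm z$ for any $z\in Q^\vee\otimes\Div(Y')$. Indeed, above each $y$ the divisor $z$ is that of an element of $Q^\vee\otimes(K'\otimes_KK_y)^\times$. The norm of this element lies in $\bG(K_y)$ and conjugates $P(\xi)_y$ to $P(\xi-\Nm z)_y$.

Choose $m>0$ such that $z_0=m\xi/|D|$ has coefficients in $Q^\vee$. Then $m\xi=\Nm z_0$. The class group of the affine curve $Y'$ is a quotient of a Jacobian, so it is divisible. Hence $z_0=mz+\dv\theta_0$ for some $z$ and some $\theta_0\in Q^\vee\otimes K'^\times$. After replacing $\xi$ by $\xi-\Nm z$ we have $m\xi=\dv(\Nm\theta_0)$, as required.

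The families $(\gamma_y)$ that satisfy \eqref{eq:local inclusion} form a nonempty open subset of the restricted product. By strong approximation this subset contains an element of $\bG(K)$.
\end{proof}

\begin{Remark}
If $D$ is trivial, the root space of $P(\xi)$ for $\alpha$ consists of the functions that are divisible by the divisor $\omega^1(\alpha)=\sum_y\lceil-\alpha(\xi_y)\rceil\,y$. This $1$-cochain on the root system plays the part of a model in the sense of \cite{KLS}. All coefficients of its coboundary $\omega^1(\alpha)+\omega^1(\beta)-\omega^1(\alpha+\beta)$ are $0$ or $1$.
\end{Remark}

\section{The reduction group of a Lie algebra}\label{sec:reduction}

\begin{Theorem}\label{thm:arith}
Let $L$ be a finitely generated dense subalgebra of a form of $\g$, and suppose that $F_L$ has transcendence degree $1$. Then there is an $F_L$-linear isomorphism $F_LL\to(\g\otimes\mero(X))^G$ that maps $L$ onto a subalgebra of finite codimension in an ALiA. The quotient curve of this ALiA is the normalisation of $\operatorname{Spec}R_L$, and $\mero(X)$ can be chosen to contain any given finite extension of $F_L$.
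\end{Theorem}
\begin{proof}
By Lemma \ref{lem:trace} and Proposition \ref{prop:conductor}, $L$ has finite codimension in an order $\Lambda$ over this curve. Proposition \ref{prop:hull} and Lemma \ref{lem:kummer} embed $\Lambda$ in an ALiA over the same curve. The codimension is finite because the two orders have the same rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
In the situation of statement 2, $F_L\ne\C$ by Proposition \ref{prop:conductor}, so $\mero(C)$ is a finite extension of $F_L$. Apply Theorem \ref{thm:arith} with $\mero(X)\supset\mero(C)$. Extending scalars from $F_L$ to $\mero(X)$ turns the isomorphism found there into an automorphism $\gamma$ of $\g\otimes\mero(X)$.

For statement 1, let $\Omega$ be the algebraic closure of $\mero(C)$ and let $\mf{r}$ be the radical of the finite dimensional Lie algebra $\Omega L$ over $\Omega$. A solvable ideal of $L$ spans a solvable ideal of $\Omega L$, so $L\cap\mf{r}$ is the largest one. Let $L_i$ be the images of $L$ in the simple factors of $\Omega L/\mf{r}$. They are dense and finitely generated. By Proposition \ref{prop:conductor} and Theorem \ref{thm:arith}, each $L_i$ is either finite dimensional and simple, or just infinite and virtually automorphic.

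The quotient $\bar L=L/(L\cap\mf{r})$ embeds in $\bigoplus_iL_i$. Discard summands as long as this map remains injective. Then $\bar L\cap L_i\neq0$ for each remaining $i$. This intersection is an ideal of $L_i$, since $\bar L$ projects onto $L_i$, and so it has finite codimension in $L_i$. Hence $\bar L$ has finite codimension in the sum of the remaining $L_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intrinsic}]
We begin with the last assertion. Let $W$ be finitely generated with infinitely many ideals with quotient $\g$. The surjections $W\to\g$ form an open subset $U$ of the affine variety of all homomorphisms. The group $\Aut(\g)$ acts freely on $U$ and its orbits correspond to the kernels. All orbits have the same dimension, so they are closed in $U$. Some irreducible component of $U$ meets two different orbits, and therefore contains an irreducible curve $Z$ that meets two different orbits. Such a curve meets infinitely many.

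Let $L$ be the image of the tautological homomorphism $W\to\g\otimes\C(Z)$. It is dense, and every surjection in $Z$ factors through it. A finite dimensional Lie algebra has only finitely many ideals with simple quotient, so $L$ is infinite dimensional. By Theorem \ref{thm:arith} it satisfies condition 1. This also proves that 2 implies 1, because a just infinite $W$ is isomorphic to $L$.

Assume condition 1, with $L\subset\A$. Then $L$ is dense, and Lemma \ref{lem:finite} shows that $F_L=K$ and $L\supset\mf{a}\A$. By Proposition \ref{prop:conductor}, $L$ is just infinite. Evaluation at any two points in distinct free $G$-orbits, away from $\Gamma$ and the zeros of $\mf{a}$, maps $L$ onto $\g\oplus\g$. This gives 2. Proposition \ref{prop:growth} gives 3, with $\Omega=\mero(X)$. Finally, 3 implies 1 by Propositions \ref{prop:conductor} and \ref{prop:growth} and Theorem \ref{thm:arith}.
\end{proof}

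\section{Maximal subalgebras of Automorphic Lie Algebras}\label{sec:max}

Let $\A$ be an ALiA with quotient curve $Y$, and let $\s=K\A$. A subalgebra of $\A$ is \emph{weakly maximal} if it is maximal among the subalgebras of infinite codimension.

\begin{Theorem}\label{thm:weak}
Every subalgebra of infinite codimension in $\A$ lies in a weakly maximal one. The weakly maximal subalgebras are exactly the following.
\begin{enumerate}
\item[(I)] $\A\cap\mf{m}$, where $\mf{m}$ is a maximal $K$-subalgebra of $\s$.
\item[(II)] $\A\cap P$, where $P\subset\s_q$ is a maximal parahoric subalgebra at a puncture $q$. This type occurs only if $Y$ has at least two punctures.
\item[(III)] $\A\cap\s_0$, where $Y\to Z$ is a finite morphism of smooth affine curves, $F=\C(Z)$ is a maximal proper subfield of $K$, and $\s_0\subset\s$ is a form of $\g$ over $F$ with $K\s_0=\s$.
\end{enumerate}
Those of type (II) are maximal subalgebras of $\A$. Those of types (I) and (III) are not.
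\end{Theorem}
\begin{proof}
Let $L$ have infinite codimension. If $L$ is not dense, it lies in a subalgebra of type (I). Let $L$ be dense. If $R_L=\C$, choose a nonconstant $a\in R$ with $\C(a)\ne K$ and replace $L$ by $\C[a]L$, which has trace field $\C(a)$ and so still has infinite codimension. Thus we may assume $R_L\ne\C$.

If $L$ is bounded at a puncture, there must be a second puncture, and Lemma \ref{lem:local} places $L$ in a subalgebra of type (II). If $L$ is unbounded at all punctures, then $R$ is integral over $R_L$, and $F_L\ne K$ by Lemma \ref{lem:finite}. Choose a maximal proper subfield $F\supset F_L$ of $K$. Then $L$ lies in the subalgebra of type (III) given by $\cO(Z)=R\cap F$ and $\s_0=FL$.

Now let $N$ be one of the listed subalgebras. It has infinite codimension by Lemma \ref{lem:finite}, being either not dense, or bounded at $q$, or with traces in $F$. Let $L\supsetneq N$ be a subalgebra of $\A$.

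In type (I), $L$ is dense and contains the nonzero $R$-module $N$. So $L$ has finite codimension.

In type (II), $N$ is an order over the affine curve $Y\cup\{q\}$. Hence $F_N=K$, and $N$ is unbounded at the other punctures. By the Chinese remainder theorem, $\cO_qN=P$ and $N+\mf{a}\A=\A$ for every nonzero ideal $\mf{a}\subset R$. If $L$ were bounded at $q$, then $\cO_qL$ would be an order containing $P$, and so $L\subset\A\cap P=N$. Thus Lemma \ref{lem:finite} gives $L\supset\mf{a}\A$ for some $\mf{a}\ne0$, and $L=\A$.

In type (III), $N$ is an $\cO(Z)$-order in $\s_0$, because $\A$ is finite over $\cO(Z)$ and $K=FR$. Hence $F_N=F$ and $N$ is unbounded at all punctures of $Y$. If $F_L=F$, then $FL=\s_0$ and $L\subset N$. So $F_L=K$ and $L$ has finite codimension.

Finally, in types (I) and (III), $N$ is a submodule of smaller rank than $\A$ over $R$ or $\cO(Z)$ respectively. For a maximal ideal $\mf{p}$ of that ring, $N+\mf{p}\A$ is a proper subalgebra of finite codimension. So $N$ is not maximal.
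\end{proof}

\begin{Theorem}\label{thm:max}
The maximal subalgebras of infinite codimension in $\A$ are those of type (II). The others are the preimages of the maximal subalgebras of the finite dimensional algebras $\A/\mf{a}\A$. If $G$ acts freely on $X\setminus\Gamma$, these are exactly
\begin{enumerate}
\item[(a)] $\{f\mid f(x)\in\mf{k}\}$, with $\mf{k}$ a maximal subalgebra of $\g$;
\item[(b)] $\{f\mid f(x')=\phi f(x)\}$, with $\phi\in\Aut(\g)$ and $x,x'$ in different $G$-orbits;
\item[(c)] $\{f\mid f'(x)=[u,f(x)]\}$, with $u\in\g$ and the derivative taken in a local coordinate.
\end{enumerate}
Here $x,x'\in X\setminus\Gamma$.
\end{Theorem}
\begin{proof}
The first two statements follow from Theorem \ref{thm:weak} and Lemma \ref{lem:finite}. For a free action, Taylor expansion gives $\A/\mf{a}\A\cong\bigoplus_i\g\otimes\C[\varepsilon]/(\varepsilon^{k_i})$, and we may assume all $k_i\ge2$. Let $\mf{n}$ be the radical of this algebra, which is nilpotent, and let $M$ be a maximal subalgebra. If $M+[\mf{n},\mf{n}]$ were the whole algebra, $M\cap\mf{n}$ would generate $\mf{n}$ and $M$ would not be proper. So $M\supset[\mf{n},\mf{n}]$, and we may assume all $k_i=2$.

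If $M\supset\mf{n}$, it corresponds to a maximal subalgebra of a sum of copies of $\g$, and Goursat's lemma gives (a) or (b). Otherwise $M+\mf{n}$ is the whole algebra and $M\cap\mf{n}$ is a maximal submodule of $\mf{n}$. The module $\mf{n}$ is a sum of pairwise nonisomorphic simple modules, so $M\cap\mf{n}$ omits exactly one of them. The conjugacy of Levi subalgebras then gives (c). Conversely, (a), (b) and (c) are the preimages of maximal subalgebras of $\g$, of $\g\oplus\g$ and of $\g\otimes\C[\varepsilon]/(\varepsilon^2)$.
\end{proof}

Since $\A$ is finitely generated, every proper subalgebra lies in a maximal one. We obtain a criterion of Stone-Weierstrass type.

\begin{Corollary}
Let $G$ act freely on $X\setminus\Gamma$. A subalgebra $L$ equals $\A$ if and only if it maps onto $\A/\mf{p}\mf{p}'\A$ for all maximal ideals $\mf{p},\mf{p}'$ of $R$, equal or not, and is unbounded at every puncture.
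\end{Corollary}

\begin{Example}
The Onsager algebra of Example \ref{ex:first} is a weakly maximal subalgebra of $\mf{sl}_2(\C[\lambda,\lambda^{-1}])$. It is of type (III), for the morphism $\lambda\mapsto\lambda+\lambda^{-1}$. The current algebra $\g[\lambda]$ has only one puncture, so all its maximal subalgebras are of the forms (a), (b) and (c).
\end{Example}

\section{Maximal subalgebras of affine Kac-Moody algebras}\label{sec:KM}

In this section $R=\C[t,t^{-1}]$, and $\A=\Loop(\g,\sigma)$ for a diagram automorphism $\sigma$ of order $e$. We put $\hat\A=\A\oplus\C d=\hat\g/\C c$. An \emph{$R$-form} of $\g$ is a Lie algebra over $R$ that is locally isomorphic to $\g\otimes R$ in the \'etale topology. Its $R$-linear derivations are inner. So $\hat\A$ consists of all derivations of $\A$ that induce a constant multiple of $t\,d/dt$ on $R$, and every $R$-linear isomorphism $\A\cong\Loop(\g,\tau)$ extends to a realisation.

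An element $\nabla\in d+\A$ is a connection on the vector bundle $\A$ over $\C^\times$, and the bracket is horizontal. The connection is \emph{irreducible} if $K\A$ has no $\nabla$-stable $K$-subspace other than $0$ and itself. It is \emph{irregular} at $q\in\{0,\infty\}$ if it preserves no $\cO_q$-lattice in $\s_q$. It \emph{descends along} $t\mapsto t^p$ if $\A=N\oplus tN\oplus\dots\oplus t^{p-1}N$ for a $\nabla$-stable $\C[t^{\pm p}]$-subalgebra $N$.

\subsection{The classification}

\begin{Lemma}\label{lem:leibniz}
Let $\Lambda$ be a $\C[t^{\pm k}]$-module with a connection $\nabla$. A $\nabla$-stable subspace $N\subset\Lambda$ that contains $a\Lambda$ for some $a\ne0$ is equal to $\Lambda$.
\end{Lemma}
\begin{proof}
By the Leibniz rule, the nonzero ideal $\{a\mid a\Lambda\subset N\}$ is stable under $t\,d/dt$. It therefore contains a monomial, which is a unit.
\end{proof}

\begin{Lemma}\label{lem:torsor}
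Let $\Lambda$ be an $R$-form of $\g$, and let $N\subset\Lambda$ be an $R$-subalgebra and a direct summand. Suppose that the pair of fibres at every point of $\C^\times$ is isomorphic to $(\g,\mf{k})$. Let $H\subset\Aut(\g)$ be the stabiliser of $\mf{k}$. Then $(\Lambda,N)\cong(\Loop(\g,\tau),\Loop(\mf{k},\tau))$ for some $\tau\in H$ of finite order, and $\tau$ can be replaced by any element of finite order in the same component of $H$.
\end{Lemma}
\begin{proof}
The frames of $\Lambda$ form an $\Aut(\g)$-torsor over $\C^\times$, and $N$ gives an equivariant map from it to the orbit $\Aut(\g)/H$ in the Grassmannian. So the pair is defined by an $H$-torsor. The induced $\pi_0(H)$-torsor is given by its monodromy, which lifts to an element $\tau\in H$ of finite order. For any such lift, our torsor differs from that of $(\Loop(\g,\tau),\Loop(\mf{k},\tau))$ by a torsor under the $\tau$-twist of the identity component of $H$. This last torsor is trivial. For the reductive quotient, this is Pianzola's theorem that torsors under reductive group schemes over $\C[t,t^{-1}]$ are trivial \cite{Pz}. For the unipotent radical it holds because the base is affine.
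\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KM}, apart from the existence of type 5]
If a maximal subalgebra $M\subset\hat\g$ did not contain $c$, then $M+\C c=\hat\g$ and $c\in[\hat\g,\hat\g]\subset M$, a contradiction. So we work in $\hat\A$. The subalgebra $\A$ is maximal. Every other maximal subalgebra has the form
\[
M=N\oplus\C\nabla,\qquad N=M\cap\A,\quad\nabla\in d+\A .
\]
A subalgebra of this form is maximal if and only if $N$ is maximal among the proper $\nabla$-stable subalgebras of $\A$. Let $M$ be maximal and assume first that $N\ne0$.

\smallskip\emph{Suppose that $N$ is not dense.} Then $N=\A\cap KN$ by maximality, so $N$ is a subbundle. Parallel transport identifies the pairs of fibres at different points. By Lemma \ref{lem:torsor} there is a realisation in which $N=\Loop(\mf{k},\tau)$ with $0\ne\mf{k}\ne\g$. The normaliser of $N$ in $\hat\A$ is proper and contains both $M$ and $d$. Hence $M=N\oplus\C d$. Maximality of $M$ forces $\mf{k}$ to be maximal among the proper $\tau$-stable subalgebras. This is type 3.

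\smallskip\emph{Suppose that $N$ is dense.} For an $R$-linear operator $w$ on $\A$ we have $t\frac{d}{dt}\tr w=\tr[\nabla,w]$, and $[\nabla,\ad x]=\ad\nabla x$. So $R_N$ is stable under $t\,d/dt$ and is spanned by monomials. Their exponents form a submonoid of $\Z$. Therefore $R_N$ is contained in $\C[t]$ or in $\C[t^{-1}]$, or it equals $\C[t^{\pm k}]$ for some $k\ge1$.

If $R_N\subset\C[t]$, then $\cO_0N$ is a $\nabla$-stable order. Lemma \ref{lem:local} places it in a $\nabla$-stable parahoric subalgebra $P$, and $N=\A\cap P$ by maximality. By strong approximation on the affine line, some element of $\bG(K)$ preserves $\A$ and moves $P$ to $P_\xi$, with $\xi$ in the closed fundamental alcove. After this conjugation $d$ normalises $N$. As before $M$ is the normaliser of $N$, so $M=(\A\cap P_\xi)\oplus\C d$. This is a standard parabolic subalgebra, necessarily a maximal one. The case $R_N\subset\C[t^{-1}]$ gives the opposite parabolic subalgebras. This is type 2.

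If $R_N=\C[t^{\pm k}]$, then Proposition \ref{prop:conductor} and Lemma \ref{lem:leibniz} give $N=R_NN$, and Lemma \ref{lem:leibniz} also gives $RN=\A$. The surjection $N\otimes_{R_N}R\to\A$ between free modules of rank $n$ is an isomorphism. As $R$ is \'etale over $R_N$, the algebra $N$ is an $R_N$-form of $\g$. By Lemma \ref{lem:torsor} with $\mf{k}=0$, we can identify $N$ with $\Loop(\g,\tau)$ in the variable $t^k$, for a diagram automorphism $\tau$. Then $\A=RN=\Loop(\g,\tau^k)$. We have $k>1$ since $N\neq\A$. The number $k$ is prime, since $\C[t^{\pm j}]N$ is a $\nabla$-stable subalgebra for every divisor $j$ of $k$. Finally, $\nabla-d$ is an $R_N$-linear derivation of $N$, hence inner, and so $M=N\oplus\C d$. This is type 4.

\smallskip\emph{Types 2, 3 and 4 are maximal.} For type 2, $N$ is already maximal in $\A$ by Theorem \ref{thm:weak}. For the other types let $L\supsetneq N$ be a $d$-stable subalgebra of $\A$. By Lemmas \ref{lem:finite} and \ref{lem:leibniz}, it suffices to show that $L$ has finite codimension.

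In type 3, if $L$ were not dense, then $\A\cap KL$ would be a proper graded $R$-subalgebra. It would equal $\Loop(\mf{k}',\tau)$ for a proper $\tau$-stable $\mf{k}'\supsetneq\mf{k}$, which is impossible. So $L$ is dense. It contains the nonzero $R$-module $N$, and Lemma \ref{lem:finite} applies.

In type 4, $R_L$ is spanned by monomials and contains $R_N=\C[t^{\pm p}]$. If $R_L=R_N$, then $L\subset\A\cap\C(t^p)N=N$. So $R_L=R$, and again Lemma \ref{lem:finite} applies.

\smallskip\emph{The case $N=0$.} Since $\hat\A$ is finitely generated, the line $\C\nabla$ is maximal if and only if it lies in no subalgebra of type 2, 3 or 4. Lying in such a subalgebra makes $\nabla$, respectively, regular singular at $0$ or $\infty$, reducible, or a connection that descends. So the conditions in type 5 are sufficient.

To see that they are necessary, we find a nonzero proper $\nabla$-stable subalgebra of $\A$ whenever one of them fails. If $\nabla$ descends, there is one by definition. If $\nabla$ preserves a lattice at $0$ or $\infty$, then a sufficiently small multiple of this lattice is a $\nabla$-stable order, and we intersect it with $\A$.

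Finally, let $\nabla$ be irregular and reducible. Its differential Galois group $H$ \cite{vdPS} acts on the horizontal sections, which form a Lie algebra isomorphic to $\g$. So $H\subset\Aut(\g)$, and $H$-stable subalgebras of $\g$ correspond to $\nabla$-stable $K$-subalgebras of $K\A$. The group $H$ is infinite because $\nabla$ is irregular. It does not contain all inner automorphisms because $\nabla$ is reducible. Hence the Lie algebra of $H$ is a nonzero proper $H$-stable subalgebra of $\g$. We intersect the corresponding $K$-subalgebra with $\A$.
\end{proof}

\begin{Remark}\label{rem:countable}
In type 3, $\mf{k}$ is its own normaliser, so it is algebraic. If its unipotent radical is nonzero, it lies in a proper $\tau$-stable parabolic subalgebra \cite{BT}, and so is parabolic. Otherwise it is reductive, and its centre is a Cartan subalgebra of the centraliser of $[\mf{k},\mf{k}]$. There are finitely many conjugacy classes of such $\mf{k}$ \cite{Dy}. By Lemma \ref{lem:torsor}, type 3 comprises finitely many classes under $R$-linear isomorphisms. Type 4 comprises finitely many for each prime.
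\end{Remark}

\begin{Example}
For $A_1^{(1)}$, type 3 consists of two classes. One has $\tau=1$ and $\mf{k}$ a Borel subalgebra. In the other, $\mf{k}$ is a Cartan subalgebra on which $\tau$ acts as $-1$; this gives the principal Heisenberg subalgebra extended by $d$. Type 4 consists of the conjugates of $\mf{sl}_2(\C[t^{\pm p}])\oplus\C d$.
\end{Example}

\subsection{Two-dimensional maximal subalgebras}

By Remark \ref{rem:countable} there is a countable subfield $\C_0\subset\C$ over which $\A$ is defined, together with a pair $(\Loop(\g,\tau),N_0)$ representing each class of types 3 and 4. Let $V=\bigoplus_{|r|\le1}\g_rt^r\subset\A$. The next proposition completes the proof of Theorem \ref{thm:KM}.

\begin{Proposition}
Let $x=\sum_{|r|\le1}x_rt^r\in V$ have algebraically independent coordinates over $\C_0$, and let $\nabla=d+\ad x$. Then $\C\nabla$ is a maximal subalgebra of $\hat\A$.
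\end{Proposition}
\begin{proof}
The coefficients $x_{\pm1}$ are general elements of $\g^\sigma$, so they are regular semisimple in $\g$. A connection whose leading polar coefficient, in the form $t\,d/dt+\cdots$, is not nilpotent is irregular. So $\nabla$ lies in no subalgebra of type 2. Suppose that it lies in a subalgebra $M=N\oplus\C\nabla$ of type 3 or 4. We show that $\nabla$ is surjective on $\A/N$, and that this is impossible.

\smallskip\emph{Step 1: $\A=V+\nabla\A$.} Using the constant term of the Killing form, write a linear functional vanishing on $V+\nabla\A$ as a doubly infinite series $\psi=\sum\psi_rt^r$. Then $\psi_r=0$ for $|r|\le1$, and $\nabla\psi=0$. Write $\psi=\psi^++\psi^-$ according to the sign of $r$. All terms of $\nabla\psi^+$ have positive degree and all terms of $\nabla\psi^-$ have negative degree, so both vanish.

If $\psi^+\ne0$, its lowest coefficient commutes with $x_{-1}$ and is therefore semisimple. On the other hand, each $\tr(\ad\psi^+)^j$ with $j\geq1$ is horizontal and has no constant term, so it is zero. Thus $\psi^+$ is nilpotent, and so is its lowest coefficient. This contradiction gives $\psi^+=0$, and likewise $\psi^-=0$.

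\smallskip\emph{Step 2: $V\subset N+\nabla\A$.} Let $\gamma:\Loop(\g,\tau)\to\A$ be an $R$-linear isomorphism that takes one of the chosen representatives $N_0\oplus\C d$ to $M$. Let $\delta$ be a derivation of the field $\C$ over $\C_0$. It acts on the coefficients in $\A$, and also in $\Loop(\g,\tau)$, where it preserves $N_0$ and commutes with $d$. The difference $\gamma\delta\gamma^{-1}-\delta$ is an $R$-linear derivation of $\A$, so it equals $\ad u$ for some $u\in\A$. The commutator of $\gamma\delta\gamma^{-1}=\delta+\ad u$ with any element of $M$ lies in $\ad N$. In particular
\[
[\delta+\ad u,\nabla]=\ad(\delta x-\nabla u),\qquad\delta x-\nabla u\in N .
\]
The coordinates of $x$ are algebraically independent, so every element of $V$ equals $\delta x$ for some $\delta$.

\smallskip\emph{Step 3.} By Steps 1 and 2, $\nabla$ is surjective on $\A/N$. This is a vector bundle with connection over $\C^\times$, with coordinate $t$ in type 3 and $t^p$ in type 4. For such a bundle, $\dim\operatorname{coker}\nabla-\dim\ker\nabla$ is the sum of the irregularities at $0$ and $\infty$ \cite[II.6]{De}. Hence $\A/N$ has a regular singularity at $0$.

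In type 4, $\A/N$ has the direct summand $tN$. So $N$ and $\A=RN$ are regular singular at $0$, which is false. In type 3, extend scalars to $\C((v))$ with $v^e=t$, and let $\bar N\subsetneq\g$ be the fibre at $v=0$ of the subalgebra $\C((v))N\cap\g[[v]]$. The leading coefficient of the quotient connection is the action of $\ad x_{-1}$ on $\g/\bar N$, and it must be nilpotent. As $x_{-1}$ is regular semisimple, $\bar N$ contains all root spaces for its centraliser. These generate $\g$, a contradiction.
\end{proof}

In particular, such a $\nabla$ generates $\hat\g$ together with any one element outside $\C\nabla\oplus\C c$.

\subsection{Cartan filtrations}

A \emph{filtration} of $\g$ is an increasing family of subspaces $V_i$, $i\in\Z$, with $[V_i,V_j]\subset V_{i+j}$, such that $V_i=0$ for $i\ll0$ and $V_i=\g$ for $i\gg0$. It is a \emph{Cartan filtration} if $V_0$ contains a Cartan subalgebra. Cartan filtrations are described by cochains on the root system \cite{BP1,KLS}. That maximal filtrations are of this kind was proved in \cite{BP1} for the classical types and in \cite{Pa} for $G_2$. Lemma \ref{lem:local} gives all types at once.

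\begin{Corollary}
Every filtration of $\g$ is contained in a conjugate of a filtration
\[
V_i^\xi=\bigoplus_{\alpha\in\roots\cup\{0\},\ i+\alpha(\xi)\ge0}\g_\alpha,\qquad\xi\in Q^\vee\otimes\mathbb{R},
\]
where $\g_\alpha$ is the root space and $\g_0=\mf{h}$. In particular, every maximal filtration is a Cartan filtration.
\end{Corollary}
\begin{proof}
The order $\sum_iV_i\,t^i\,\C[[t]]\subset\g((t))$ is $d$-stable. By Lemma \ref{lem:local} it lies in a $d$-stable parahoric subalgebra $P$. The group $\bG(\C[[t]])$ is transitive on the apartments through the origin, so $P=\Ad(\gamma)P_\xi$ with $\gamma\in\bG(\C[[t]])$. Being $d$-stable, $P$ is the closed span of the lowest order terms of its elements. Hence $P=\Ad(\gamma(0))P_\xi$, and $V_i\subset\Ad(\gamma(0))V_i^\xi$.
\end{proof}

\section{Conclusions}

A finitely generated Lie algebra with an algebraic spectral parameter carries its own reduction group. The trace ring determines the quotient curve, and the parahoric subalgebras at the points of this curve determine the local symmetries. Modulo the solvable radical, the algebra differs from a sum of ALiAs only by a finite dimensional space. The same data locate a subalgebra inside an ALiA: it has infinite codimension precisely when it fails to span, fails to see a pole, or is defined over a smaller curve. For affine Kac-Moody algebras this gives all maximal subalgebras.

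Several questions remain. Theorem \ref{thm:reduction} says nothing about the solvable radical. Theorem \ref{thm:max} lists the maximal subalgebras of finite codimension explicitly only for free actions, and otherwise reduces them to a finite dimensional problem. Lemma \ref{lem:trace} holds for any number of spectral parameters, but Section \ref{sec:orders} is particular to curves, so the maximal subalgebras of multiloop algebras are not covered. Finally, condition 2 of Theorem \ref{thm:intrinsic} fixes the simple quotient. We do not know whether a finitely generated just infinite Lie algebra of linear growth, with infinitely many finite dimensional simple quotients of unrestricted type, must be virtually automorphic.

\end{document}
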